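\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mass}{\mathbf{M}}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arccosh}{arccosh}

\title[The first width of negatively curved surfaces]{The first width of negatively curved surfaces: a proof by straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lima proved that the first min-max width of a closed oriented surface of negative curvature is the total length of a figure eight geodesic and some disjoint simple closed geodesics, each counted once, and he deduced a sharp lower bound. His proof rests on the regularity theory of the Allen--Cahn equation. We give a short elementary proof, in which the curves of a sweepout are replaced by their geodesic representatives modulo $2$. It also produces an optimal sweepout.
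\end{abstract}

\maketitle

\section{Introduction}

The widths $\omega_1\le\omega_2\le\dots$ of a closed Riemannian manifold are min-max values of the volume functional on mod $2$ cycles of codimension one. They were introduced by Gromov \cite{Gro} and studied by Guth \cite{Gut} and Marques--Neves \cite{MN1}. On a surface, Chodosh--Mantoulidis \cite{CM2} showed that each width is a sum of lengths of closed geodesics with integer multiplicities. In dimensions $3$ to $7$ the corresponding multiplicities are generically one, by Zhou \cite{Zho}. On the two-sphere they can be larger for an open set of metrics, by Marx-Kuo--Sarnataro--Stryker \cite{MKSS1}.

For the first width in negative curvature, the question was settled by Lima \cite[Theorem 1]{Lima}. The purpose of this paper is to give a simpler proof of his theorem.

\begin{thm}[Lima]\label{thm:main}
Let $(M,g)$ be a closed oriented surface of genus $m\ge2$ with $K_g<0$. There are pairwise disjoint primitive closed geodesics $\sigma_\infty,\sigma_1,\dots,\sigma_N$, with $0\le N\le 3m-3$, such that $\sigma_\infty$ is a figure eight, the others are simple, and
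\begin{equation}\label{eq:width}
\omega_1(M,g)=\length(\sigma_\infty)+\sum_{j=1}^N\length(\sigma_j).
\end{equation}
Their union is a boundary modulo $2$. Furthermore,
\begin{equation}\label{eq:bound}
\omega_1(M,g)>2\big(-\inf_M K_g\big)^{-1/2}\arccosh 3 .
\end{equation}
\end{thm}

Lima reaches Theorem \ref{thm:main} through a result on limits of solutions of the Allen--Cahn equation with index at most one. That route uses the min-max construction of Gaspar--Guaraco \cite{GG}, Dey's comparison theorem \cite{Dey}, the regularity theorem of Mantoulidis \cite{Man}, the estimates of Wang--Wei \cite{WW}, and the barriers and index bounds of Chodosh--Mantoulidis \cite{CM1}. The recent bound on the index and the intersections of min-max geodesics in \cite{MKSS2} also passes through the Allen--Cahn equation. We neither use nor reprove any statement about that equation, and we need no varifolds and no existence or regularity theorem from min-max theory.

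Our argument is the following. To \emph{straighten} a region, replace each boundary curve by the closed geodesic homotopic to it. Contractible curves disappear, and parallel curves cancel in pairs, which accounts for multiplicity one. When two boundary arcs meet and reconnect, the straightened region either stays the same or jumps across a figure eight geodesic, and the jump needs no more length than was present. Two regions that are close in area differ by finitely many such reconnections, with almost no extra length. So a sweepout can be traded for a finite sequence of jumps (Theorem \ref{thm:saddles}). The lengths of the jumps form a discrete set, and the width must be one of them.

Several ingredients have precedents. The passage across a figure eight is a variant of Lima's sweepout of a pair of pants \cite[Section 4.1]{Lima}, with convexity in place of curve shortening flow. Figure eights in min-max theory go back to Almgren's starfish and to Calabi--Cao \cite{CC}; see also \cite{MMK}. Cutting a surface into pants along level curves is classical \cite{HT}, and it is combined with straightening in \cite{Ch}. Chambers--Liokumovich \cite{CL1} resolve crossings in families of curves with control of length. The cut-and-paste in Lemma \ref{lem:close} is a simple case of the interpolation technique of Almgren and Pitts \cite{Al,P}; compare \cite{CL2}. Everything we need from these ideas is proved below.

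\medskip
\noindent
{\bf Plan of the paper}: Section \ref{sec:2} fixes the definitions and introduces the straightening. Section \ref{sec:3} contains the proof of \eqref{eq:width}. In Section \ref{sec:4} we obtain \eqref{eq:bound} by comparison with a hyperbolic metric.

\section{Sweepouts and closed geodesics}\label{sec:2}

From now on $(M,g)$ is as in Theorem \ref{thm:main}.

\medskip
\noindent
{\bf Notation}:
\begin{itemize}
\item A \emph{chain} is an element of $\mathbf I_2(M;\Z_2)$, that is, a set of finite perimeter up to null sets. The sum $A+B$ is the symmetric difference, so $A+M$ is the complement of $A$. The mass $\mass(\pa A)$ is the perimeter.
\item A \emph{region} is a chain bounded by finitely many disjoint smooth simple closed curves.
\item Loops and homotopies are Lipschitz. A loop and the mod $2$ cycle it carries are denoted by the same letter. A loop is \emph{essential} if it is not null-homotopic.
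\item $D_r(p)$ is the closed metric ball of radius $r$ about $p$.
\end{itemize}

\subsection{The first width}

Let $\mathcal Z_1$ be the space of boundaries of chains, with the flat topology. A \emph{$1$-sweepout} is a continuous map $\Phi$ from a finite cubical complex to $\mathcal Z_1$ that pulls back the generator of $H^1(\mathcal Z_1;\Z_2)=\Z_2$ to a nonzero class. It has \emph{no concentration of mass} if the mass of $\Phi(x)$ in $D_r(p)$ tends to $0$ with $r$, uniformly in $x$ and $p$. The number $\omega_1=\omega_1(M,g)$ is the infimum of $\sup_x\mass(\Phi(x))$ over such maps.

The generator is the class of the double cover $A\mapsto\pa A$; see \cite[Section 5]{MN2}. So $\Phi$ is a $1$-sweepout exactly when its restriction to some loop lifts to a path from a chain to its complement. Call a path of chains $(A_t)_{t\in[0,1]}$ \emph{admissible} if it is continuous for the distance $\area(A+B)$ and $\pa A_t$ has no concentration of mass. Then
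\begin{equation}\label{eq:def}
\omega_1=\inf\Big\{\sup_t\mass(\pa A_t):\ (A_t)\text{ admissible},\ A_1=A_0+M\Big\}.
\end{equation}
This number is finite, as the sublevel sets of a Morse function show. We will also use the standard fact that every chain is a limit in area of regions whose perimeters converge to its own. The proof in \cite[Theorem 3.42]{AFP} applies on $M$.

\subsection{Closed geodesics}\label{sub:geod}

Since $K_g<0$, each essential loop $c$ is freely homotopic to a unique closed geodesic $c^*$, and $\length(c^*)\le\length(c)$. If $c$ is not essential, $c^*$ denotes a constant loop. Only finitely many closed geodesics have length below a given bound.

A \emph{crossing} of closed geodesics is a transverse intersection or self-intersection, counted as a pair of parameter values. A closed geodesic with no crossing is an iterate of a simple one. A \emph{figure eight} is a closed geodesic with exactly one crossing. It is primitive, because taking the $k$-fold iterate multiplies the number of crossings by $k^2$. We recall two well known facts about essential loops; compare \cite{FHS}.
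\begin{itemize}
\item[(a)] The geodesic $c^*$ has at most as many crossings as $c$ has double points. If $c$ is simple, so is $c^*$.
\item[(b)] If $c$ and $d$ are disjoint, then $c^*$ and $d^*$ do not cross.
\end{itemize}
Indeed, crossings correspond bijectively to $\pi_1(M)$-orbits of pairs of lifts that cross in the universal cover. Such lifts have linked endpoints at infinity. The corresponding lifts of the original loops have the same endpoints, so they meet too. For the last assertion in (a), one also uses that a simple essential loop is not a proper power \cite[Proposition 1.4]{FM}.

\subsection{Straightening}

A homotopy $\mathbb S^1\times[0,1]\to M$ \emph{sweeps} a chain, namely the set of points with an odd number of preimages. The boundary of this chain is the sum of the initial and final loops.

Let $H(c)$ be the chain swept by a homotopy from $c$ to $c^*$. It does not depend on the homotopy. Indeed, two choices glue to a map from a torus to $M$, after a shift of parameter or a motion of a constant loop, neither of which sweeps any area. This map has degree zero, since otherwise it would inject $H^1(M;\mathbb R)=\mathbb R^{2m}$ into $\mathbb R^2$. It follows that
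\begin{equation}\label{eq:H}
H(c)+H(d)=S\quad\text{whenever a homotopy from $c$ to $d$ sweeps $S$.}
\end{equation}
Note that $H(c)$ is independent of the orientation of $c$, and that if $c$ bounds an embedded disc, then $H(c)$ is that disc.

\begin{defin}
The \emph{straightening} of a region $A$ with boundary curves $c_1,\dots,c_k$ is the chain
$$A^*=A+H(c_1)+\dots+H(c_k).$$
\end{defin}

Clearly $(A+M)^*=A^*+M$. During an isotopy, a region changes by the chains that its boundary curves sweep. Hence, by \eqref{eq:H}, isotopic regions have the same straightening.

\begin{defin}
A \emph{saddle} is a chain $Q$ whose boundary is the disjoint union of a figure eight geodesic and finitely many (possibly no) simple closed geodesics. Its \emph{height} is $\mass(\pa Q)$. Write the figure eight as $\alpha\beta^{-1}$, where $\alpha$ and $\beta$ are loops based at the crossing. The \emph{ends} of $Q$ are the chains
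$$Q+H(\alpha)+H(\beta)\qquad\text{and}\qquad Q+H(\alpha\beta).$$
For chains $X,Y$ and $\Lambda>0$, we write $X\sim_\Lambda Y$ if there is a sequence $X=X_0,\dots,X_k=Y$, with $k\ge0$, in which any two consecutive terms are the two ends of a saddle of height less than $\Lambda$.
\end{defin}

The two ends correspond to the two ways of resolving the crossing. The relation $\sim_\Lambda$ is an equivalence relation.

\section{Multiplicity one}\label{sec:3}

\subsection{Main results}

\begin{thm}\label{thm:saddles}
Let $\Lambda>0$. Then $\omega_1<\Lambda$ if and only if $X\sim_\Lambda X+M$ for some chain $X$.
\end{thm}

\begin{proof}
\emph{From saddles to a sweepout.} We claim that a saddle $Q$ is joined to each of its ends by an admissible path along which the perimeter is at most $\mass(\pa Q)$.

Let $c$ be one of the broken geodesics $\alpha$, $\beta$, $\alpha\beta$. Lift it to the universal cover, with vertices $x_0,\dots,x_k=\gamma x_0$, where $k\le2$ and $\gamma$ is a deck transformation. Choose points $y_0,\dots,y_k=\gamma y_0$ in this order on the axis of $\gamma$, all equal if $\gamma=1$. Move each $x_j$ to $y_j$ along a geodesic at constant speed, and join consecutive points by geodesic segments. This projects to a homotopy from $c$ to $c^*$. The distance function of the universal cover is convex \cite[II.2.2]{BH}, so the length is a convex function of time. It therefore never exceeds $\length(c)$.

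Now add to $Q$ the chains swept up to time $t$, either by $\alpha$ and $\beta$ or by $\alpha\beta$. We obtain a continuous path from $Q$ to the corresponding end. Each boundary along the path is the sum of a bounded number of geodesic segments, of total length at most $\mass(\pa Q)$. Its mass in a ball of radius $r$ is thus $O(r)$, uniformly, and the claim follows.

If $X\sim_\Lambda X+M$, we concatenate finitely many of these paths, and \eqref{eq:def} gives $\omega_1<\Lambda$.

\smallskip
\emph{From a sweepout to saddles.} Suppose $\omega_1<L<\Lambda$, and take a path $(A_t)$ as in \eqref{eq:def} with all perimeters less than $L$. Lemma \ref{lem:close} below provides $\delta>0$ such that any two regions $A,B$ of perimeter less than $L$ with $\area(A+B)<\delta$ satisfy $A^*\sim_\Lambda B^*$. Sample the path at finitely many times and approximate by regions. This yields regions $B_0,\dots,B_k$ of perimeter less than $L$, with $\area(B_{j-1}+B_j)<\delta$ for all $j$. Since $A_1=A_0+M$, we may take $B_k=B_0+M$. Then $B_0^*\sim_\Lambda B_k^*=B_0^*+M$.
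\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only finitely many heights of saddles lie below any given bound. So we can choose $\Lambda>\omega_1$ such that no height lies in $(\omega_1,\Lambda)$. By Theorem \ref{thm:saddles}, some chain $X$ is joined to $X+M$ through finitely many saddles of height less than $\Lambda$. There is at least one, because $X\ne X+M$. Let $Q$ be the highest of them. By the choice of $\Lambda$ we have $\mass(\pa Q)\le\omega_1$. By the other implication of Theorem \ref{thm:saddles}, every number greater than $\mass(\pa Q)$ is greater than $\omega_1$. Hence $\omega_1=\mass(\pa Q)$.

This is \eqref{eq:width}, with $\sigma_\infty,\sigma_1,\dots,\sigma_N$ the components of $\pa Q$. The curves $\sigma_1,\dots,\sigma_N$ are simple, disjoint, essential and pairwise non-isotopic, so $N\le3m-3$. Finally, \eqref{eq:bound} follows from Proposition \ref{prop:eight} in Section \ref{sec:4}, applied to $\sigma_\infty$.
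\end{proof}

\begin{rem}
The path through these saddles attains the infimum in \eqref{eq:def}. Thus there is an optimal sweepout made of broken geodesics.
\end{rem}

\subsection{Three auxiliary lemmas}

Fix $\Lambda>0$ and write $\sim$ for $\sim_\Lambda$. We compare the straightenings of two regions that differ first at one crossing, then in one small disc, and finally on a set of small area.

\begin{lem}\label{lem:cross}
Let $C$ be a chain bounded by smooth immersed closed curves of total length less than $\Lambda$. Suppose that these curves have altogether exactly one double point, and that it is transverse. Let $A$ and $B$ be the regions obtained from $C$ by the two smoothings of the double point. Then $A^*\sim B^*$.
\end{lem}

\begin{proof}
Both branches at the double point belong to the same curve $e$. Otherwise, as $M$ is oriented, a parallel copy of one of the two curves would cross $\pa C$ exactly once, which is impossible for a boundary. Write $e=\alpha\beta^{-1}$ with $\alpha,\beta$ based at the double point, and let $c_1,\dots,c_k$ be the remaining curves of $\pa C$.

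One smoothing, say $A$, replaces $e$ by two disjoint simple curves homotopic to $\alpha$ and $\beta$. The other replaces it by one simple curve homotopic to $\alpha\beta$. These homotopies take place in a small disc, and they sweep $A+C$ and $B+C$ respectively. Put $Q=C+\sum_jH(c_j)$. By \eqref{eq:H},
\begin{equation}\label{eq:ends}
\begin{gathered}
A^*=Q+H(\alpha)+H(\beta),\qquad B^*=Q+H(\alpha\beta),\\
\pa Q=\alpha+\beta+\textstyle\sum_jc_j^*.
\end{gathered}
\end{equation}
We may deform $\alpha$ and $\beta$ at will, provided they keep a common base point, which is allowed to move. If we add to $Q$ the two chains that they sweep, then \eqref{eq:ends} remains true, again by \eqref{eq:H}.

\medskip
\noindent
{\bf Case (a):} \emph{One of $\alpha$, $\beta$, $\alpha\beta$ is null-homotopic.} Deform the pair so that $\alpha$ is constant, or $\beta$ is constant, or $\beta=\alpha^{-1}$. In each case $H(\alpha)+H(\beta)=H(\alpha\beta)$, so $A^*=B^*$.

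\medskip
\noindent
{\bf Case (b):} \emph{All three are essential.} By the Arzel\`a--Ascoli theorem, we can deform the pair so that $\length(\alpha)+\length(\beta)$ is least. Then $\alpha$ and $\beta$ are nonconstant geodesic loops. Let $u_0,u_1$ be the initial and final unit velocities of $\alpha$, and $v_0,v_1$ those of $\beta$. Varying the base point gives
$$u_0+v_0=u_1+v_1 .$$
An unordered pair of unit vectors in a plane is determined by its sum, unless the sum is zero. So there are three possibilities.
\begin{enumerate}
\item $(u_1,v_1)=(v_0,u_0)$. Then $\alpha\beta$ is a closed geodesic that passes twice through the base point. But it is homotopic to a simple curve, which contradicts fact (a) of Section \ref{sub:geod}.
\item $(u_1,v_1)=(u_0,v_0)$. Then $\alpha$ and $\beta$ are closed geodesics. They are homotopic to disjoint simple curves, so they are simple and do not cross. As they share a point, $\beta=\alpha^{\pm1}$. But $\beta=\alpha$ falls under (1), and $\beta=\alpha^{-1}$ falls under Case (a).
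\item $(v_0,v_1)=(-u_0,-u_1)$. Then $\sigma=\alpha\beta^{-1}$ is a closed geodesic, so $\sigma=e^*$.
\end{enumerate}
Thus (3) holds. The geodesic $\sigma$ passes through the base point with velocities $u_0$ and $u_1$. We have $u_1\ne-u_0$ because (1) fails, and $u_1\neq u_0$ because (2) fails. So $\sigma$ crosses itself there. It has no other crossing, since $e$ has only one double point. Hence $\sigma$ is a figure eight.

By the facts in Section \ref{sub:geod}, the nonconstant $c_j^*$ are simple, and they cross neither each other nor $\sigma$. Tangent geodesics have the same image. So the nonconstant $c_j^*$ are disjoint from $\sigma$, and any two of them are disjoint or coincide. Those that coincide cancel in pairs in $\pa Q$. Therefore $Q$ is a saddle, of height at most $\length(e)+\sum_j\length(c_j)<\Lambda$. By \eqref{eq:ends} its ends are $A^*$ and $B^*$.
\end{proof}

\begin{lem}\label{lem:disc}
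Let $D\subset M$ be a smooth closed disc. Let $A$ and $B$ be regions that coincide outside a compact subset of the interior of $D$, with boundaries transverse to $\pa D$. If both have perimeter less than $\Lambda-2\length(\pa D)$, then $A^*\sim B^*$.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_k$ be the arcs of $\pa D$ that lie outside $A$ and end on $\pa A$. If $\pa A$ misses $\pa D$, then $k=0$. Let $A_j$ be the region obtained from $A_0=A$ by attaching thin disjoint bands along $a_1,\dots,a_j$.

Pinch the last band of $A_j$ so that its two edges cross once. The resulting chain has one double point on its boundary, and its two smoothings are isotopic to $A_{j-1}$ and $A_j$. Its perimeter is at most $\mass(\pa A)+2\length(\pa D)$, up to an error that tends to zero with the thickness of the bands. For thin bands, Lemma \ref{lem:cross} therefore gives $A_{j-1}^*\sim A_j^*$. Hence $A^*\sim A_k^*$. Attaching the same bands to $B$, we obtain a region $B_k$ with $B^*\sim B_k^*$.

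The regions $A_k$ and $B_k$ coincide outside $D$, and their boundaries miss $\pa D$. For a boundary curve $c$ inside $D$, the chain $H(c)$ is the disc that $c$ bounds in $D$. The sum of these discs, over the curves of $\pa A_k$ and of $\pa B_k$ inside $D$, equals $A_k+B_k$, because both chains lie in $D$ and they have the same boundary. The other boundary curves are common to $A_k$ and $B_k$. Hence $A_k^*=B_k^*$.
\end{proof}

\begin{lem}\label{lem:close}
For every $L<\Lambda$ there is $\delta>0$ with the following property. If $A$ and $B$ are regions of perimeter less than $L$ and $\area(A+B)<\delta$, then $A^*\sim B^*$.
\end{lem}

\begin{proof}
Let $\eta=(\Lambda-L)/3$. Choose $\rho>0$ so that $2\rho$ is less than the injectivity radius and all geodesic circles of radius at most $2\rho$ are shorter than $\eta$. Cover $M$ by discs $D_\rho(p_1),\dots,D_\rho(p_n)$, and set $\delta=\eta\rho/n$.

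We modify the pair of regions $(A,B)$ in $n$ steps, without changing the equivalence classes of $A^*$ and $B^*$. After step $i$ we will have:
\begin{itemize}
\item[(i)] both perimeters are less than $L+i\eta/n$, and $\area(A+B)<\delta$;
\item[(ii)] $A$ and $B$ coincide near $D_\rho(p_1)\cup\dots\cup D_\rho(p_i)$.
\end{itemize}
After step $n$ we then have $A=B$, which proves the lemma.

To perform step $i$, let $E=A+B$. By the coarea formula and Sard's theorem, there is $r\in(\rho,2\rho)$ such that the boundary of $U=D_r(p_i)$ is transverse to $\pa A$ and $\pa B$, and
$$\length(E\cap\pa U)<\delta/\rho=\eta/n .$$
By symmetry, assume that $\pa B$ has no more length in $U$ than $\pa A$ has. Let $A'$ be equal to $B$ in $U$ and to $A$ outside $U$. Then
$$\mass(\pa A')\le\mass(\pa A)+\length(E\cap\pa U),\qquad A'+B=E\setminus U,$$
so the pair $(A',B)$ satisfies (i) and (ii).

The boundary of $A'$ is smooth and embedded except at finitely many points of $\overline E\cap\pa U$, where two or four arcs meet. These points lie outside the discs in (ii). So we can round them off, making $A'$ a region while preserving (i) and (ii).

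Both $A$ and $A'$ have perimeter less than $L+\eta=\Lambda-2\eta$. Lemma \ref{lem:disc}, applied to a generic disc $D_s(p_i)$ with $s$ close to $2\rho$, gives $A^*\sim(A')^*$. We replace $A$ by $A'$, and the step is complete.
\end{proof}

\section{Comparison with hyperbolic surfaces}\label{sec:4}

It remains to bound the length of a figure eight. As in \cite{Lima}, the bound comes from a classical fact: on a closed hyperbolic surface, every figure eight geodesic is longer than $2\arccosh3$ \cite[Section 4.2]{Bus}. We transfer it to $g$ by Ahlfors' form of the Schwarz lemma \cite{Ah}.

\begin{prop}\label{prop:eight}
Let $\kappa=(-\inf_MK_g)^{1/2}$. Every figure eight geodesic $\sigma$ of $(M,g)$ is longer than $2\kappa^{-1}\arccosh3$.
\end{prop}

\begin{proof}
By uniformization, $g=e^{2f}h$ with $h$ hyperbolic, and $-K_ge^{2f}=1+\Delta_hf$. At a minimum point of $f$ this gives $\kappa^2e^{2f}\ge1$. Hence $g\ge\kappa^{-2}h$ everywhere.

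Let $\sigma_h$ be the closed $h$-geodesic homotopic to $\sigma$. By fact (a) of Section \ref{sub:geod}, applied to $h$, it has at most one crossing. If it had none, it would be an iterate of a simple curve $c$. Then $\sigma$ would be an iterate of the simple geodesic $c^*$, which it is not. So $\sigma_h$ is a figure eight, and
\[
\kappa\length_g(\sigma)\ge\length_h(\sigma)\ge\length_h(\sigma_h)>2\arccosh3. \qedhere
\]
\end{proof}

\end{document}
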